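# FINITE-SAMPLE LEVEL AND LIMITING SIZE OF THE ANOVA $F$-TEST FOR LOCAL POLYNOMIAL REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper studies the $F$-test for no effect that Huang and Chen derived from their ANOVA decomposition for local polynomial regression (LPR) and justified asymptotically. We prove that under normal errors the test holds its level in finite samples, for every design, kernel and bandwidth. The only requirement is that the level not exceed an explicit function $\alpha^*(d)$ of the regression degree of freedom $d$. This function increases from about $0.182$ at $d=1$ to $1/2$, and it is best possible at every integer above the polynomial degree. We also find the limiting size, which is strictly below the nominal level, so the $F$-distribution bounds the null tail but does not approximate it. The finite-sample result follows from a sharp comparison between Dirichlet averages and beta variables, and it extends to varying coefficient models and all symmetric shrinking smoothers.

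**1. Introduction.** An ANOVA table is a convenient summary of a fitted curve, since its $p$-value needs only two sums of squares and one trace. For a nonparametric fit, however, the sums of squares are neither independent nor chi-squared. In this paper we ask when the tabulated $p$-value can nevertheless be trusted.

Suppose that
$$Y_i=m(X_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
and that the null hypothesis is that $m$ is constant. By integrating local sums of squares, Huang and Chen [10] obtained a symmetric smoother matrix $H^*$ and an $F$-statistic. Their Theorem 4 states that, for normal errors and a smooth design density, with bandwidth $h\to0$ and $nh\to\infty$, the statistic is asymptotically $F$-distributed with degrees of freedom $(\operatorname{tr}H^*-1,\,n-\operatorname{tr}H^*)$.

The later theory known to us is also asymptotic. Huang and Su [12] treated polynomial null hypotheses, and Huang and Davidson [11] partial linear models. Huang and Chan [9] derived the equivalent kernels of $H^*$. Chatla [3] obtained rescaled chi-squared limits for related statistics in additive models, along the lines of Fan, Zhang and Zhang [6]. Other tests based on smoothers are calibrated approximately, by matching moments (Cleveland and Devlin [4], Azzalini and Bowman [1]).

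Nonasymptotic comparisons are available for a single Gaussian quadratic form. Székely and Bakirov [15] showed that a nonnegative form with mean one has a tail no larger than that of $\chi_1^2$ at levels up to $0.215$. For weighted sums of gamma variables, see Bock et al. [2] and Roosta-Khorasani and Székely [13]. Closest to our problem is Hallman [8], who bounded the tails of a form with given trace and norm by those of a gamma variable. He left the starting point of the tail region as a conjecture. An $F$-test requires such a comparison for a ratio of dependent forms, in a tail region whose probability is controlled for all $n$.

We prove a comparison of this kind, with the optimal region. From [2, 13, 15] we borrow the idea of differentiating a tail probability with respect to a weight and then using unimodality. The passage to arbitrary gamma shapes also appears in [8]. Our additions are a reduction to two-point spectra and an inequality for beta quantiles.

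Section 2 gives the finite-sample level, its sharpness and the limiting size. Section 3 states the general comparison and applies it to other models. Section 4 contains numerical values, and the proofs are in the Appendix.

**2. The $F$-test for local polynomial regression.** Let $K$ be a probability density, $K_h(\cdot)=K(\cdot/h)/h$ and $W_x=\operatorname{diag}\{K_h(X_i-x)\}$. For a degree $p\ge0$, let $\mathbf X$ have rows $(1,X_i,\dots,X_i^p)$, and let $\Pi_x$ be the orthogonal projection onto the column space of $W_x^{1/2}\mathbf X$. The matrix of [10], written so as to allow singular local designs, is
$$H^*=\int_{\mathbb R}W_x^{1/2}\Pi_xW_x^{1/2}\,dx.$$
Since $\int W_x\,dx=I$, it has the known properties (see [3, 9])
$$0\le H^*\le I,\qquad H^*\mathbf X=\mathbf X,\tag{2.1}$$
where $\le$ is the nonnegative definite order.

Let $\mathbf y$ be the response vector, $L$ the matrix with all entries $1/n$, and $d=\operatorname{tr}H^*-1$. By (2.1), $d\ge p$ if the design has at least $p+1$ distinct points. For $0<d<n-1$ the statistic is
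$$F=\frac{\mathbf y^T(H^*-L)\mathbf y/d}{\mathbf y^T(I-H^*)\mathbf y/(n-1-d)}.$$
The test rejects when $F>F_\alpha(d,n-1-d)$, the upper $\alpha$-quantile of the $F$-distribution. Throughout, $0<\alpha<1$.

2.1. *Finite-sample level.* For $a,x,y>0$ put
$$\mathcal E(y)=\int_0^\infty\frac{e^{-u}}{u+y}\,du,\qquad e_a(x)=\int_0^1\mathcal E\{x(1-v^{1/a})\}\,dv.$$
The function $e_a$ decreases strictly from $\infty$ to $0$. Let $x_a$ be the root of $e_a(x)=1$, and define
$$\alpha^*(d)=P(\chi_d^2>2x_{d/2}).\tag{2.2}$$
By Lemma A.1, $\alpha^*$ is continuous and increases strictly to $1/2$. Numerically, $\alpha^*(1)\approx0.182$ and $\alpha^*(2)\approx0.254$.

THEOREM 1. *Suppose that the design is fixed, $m$ is constant and the errors are independent $N(0,1)$.*

(a) *For every $n$, design, kernel, bandwidth and degree with $0<d<n-1$, and every $\alpha\le\alpha^*(d)$,*
$$P\{F>F_\alpha(d,n-1-d)\}\le\alpha.\tag{2.3}$$
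*Equality holds if and only if $H^*$ is idempotent.*

(b) *Let $K$ be positive on $(-1,1)$ and zero elsewhere, let $j\ge p+1$ be an integer, and let $\alpha>\alpha^*(j)$. For every sufficiently large $n$, there are a design and bandwidths, with $d$ arbitrarily close to $j$, for which (2.3) fails.*

Thus for local linear and higher-order fits to at least $p+1$ distinct points, the test is valid at every level up to $0.18$. Part (b) shows that no continuous threshold for which (a) holds can exceed $\alpha^*$ at an integer above $p$.

By conditioning, part (a) covers random designs independent of the errors, and bandwidths chosen from the design alone. Its proof uses only (2.1), so it also covers boundary-corrected kernels that satisfy $\int W_x\,dx=I$.

2.2. *Limiting size.* We next show that the inequality (2.3) stays strict in the limit.

CONDITIONS (A).

(A1) The $X_i$ are i.i.d. with a density $f$ that is continuous and positive on a compact interval $\Omega$ and zero elsewhere.

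(A2) $K$ is bounded and vanishes outside $[-1,1]$.

(A3) The errors are i.i.d. and independent of the design, with mean 0, variance 1 and a finite fourth moment.

Let $\pi_0,\dots,\pi_p$ be the orthonormal polynomials for the weight $K$. Define the interior equivalent kernel (cf. [9]) and a constant $\rho$ by
$$\mathcal K(v)=\sum_{j=0}^p\int (K\pi_j)(u)\,(K\pi_j)(u+v)\,du,\qquad \rho=\frac{\int\mathcal K^2}{\mathcal K(0)}.$$

THEOREM 2. *Assume Conditions (A), $h\to0$ and $nh\to\infty$. For every $p\ge0$:*

(a) *In probability, $h\operatorname{tr}H^*\to|\Omega|\mathcal K(0)$ and $h\operatorname{tr}H^{*2}\to|\Omega|\int\mathcal K^2$. Moreover, $0<\rho<1$.*

(b) *Under the null hypothesis, $(d/2)^{1/2}(F-1)\to N(0,\rho)$ in distribution. With $\Phi$ the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$,*
$$P\{F>F_\alpha(d,n-1-d)\}\to1-\Phi(z_\alpha/\sqrt\rho).$$
*This limit is less than $\alpha$ for every $\alpha<1/2$.*

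The proof uses standard arguments for quadratic forms, as in [3, 6], but the conclusion corrects Theorem 4(b) of [10]. The statistic and its reference variable both tend to one, yet their distribution functions do not approach each other uniformly. The reason is that asymptotic idempotency in [10] concerns the mean vector, whereas the null variance depends on $\operatorname{tr}H^{*2}$.

Theorem 2 also shows that the limiting size becomes $\alpha$ if the critical value uses $d^2/\operatorname{tr}\{(H^*-L)^2\}$ numerator degrees of freedom, in the manner of [4]. Theorem 1 makes no claim about that modified test.

**3. Extension to varying coefficient models and other smoothers.** Let $q_\alpha(a,b)$ be the upper $\alpha$-quantile of the $\operatorname{Beta}(a,b)$ distribution. All gamma variables below have unit scale.

THEOREM 3. *Let $G_1,\dots,G_N$ be independent gamma variables with shapes $s_i>0$, and let $\lambda_i\in[0,1]$. Suppose that $a=\sum s_i\lambda_i$ and $b=\sum s_i(1-\lambda_i)$ are positive.*

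(a) *If $\alpha\le\alpha^*(2a)$, then*
$$P\left\{\frac{\sum\lambda_iG_i}{\sum G_i}>q_\alpha(a,b)\right\}\le\alpha,\tag{3.1}$$
*with equality if and only if every $\lambda_i$ is $0$ or $1$.*

(b) *For every real $a>0$, every $\alpha>\alpha^*(2a)$ and all sufficiently large $b$, (3.1) fails for some choice of shapes and weights.*

Adding a variable with weight zero and shape tending to infinity shows that $P(\sum\lambda_iG_i>x)$ is at most the $\operatorname{Gamma}(a)$ tail for all $x\ge x_a$. By (A.2) below, this bound can fail at each $x\in(0,x_a)$. This locates exactly the upper tail region for the gamma bound of [8] when arbitrary shapes are allowed.

COROLLARY 1. *Let $P_0$ be an orthogonal projection and $H$ a fixed symmetric matrix with $P_0\le H\le I$. Suppose that $d=\operatorname{tr}(H-P_0)$ and $d'=\operatorname{tr}(I-H)$ are positive. If $\mathbf y\sim N(\boldsymbol\mu,\sigma^2I)$ with $P_0\boldsymbol\mu=\boldsymbol\mu$, then for $\alpha\le\alpha^*(d)$,*
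$$P\left\{\frac{\mathbf y^T(H-P_0)\mathbf y/d}{\mathbf y^T(I-H)\mathbf y/d'}>F_\alpha(d,d')\right\}\le\alpha,$$
*with equality if and only if $H$ is idempotent.*

In the varying coefficient model $Y=\sum_ka_k(U)X_k+\sigma\varepsilon$, the matrix $H_u^*$ of [10] has the same form as $H^*$, with $\mathbf X$ consisting of the columns $X_kU^j$, $0\le j\le p$. It therefore satisfies (2.1), and Corollary 1 gives finite-sample tests of no effect and of the hypothesis that all coefficients are constant. The corollary applies equally to polynomial null hypotheses of degree at most $p$, as considered in [12]. It also covers ridge regression, smoothing splines and penalized splines with a fixed penalty, where $P_0$ projects onto the unpenalized terms.

**4. Numerical results.** Differentiating the power series of the incomplete gamma function and using (A.1) gives
$$e_a(x)=\sum_{l\ge0}\frac{x^l\{\psi(a+l+1)-\log x\}}{(a+1)\cdots(a+l)},$$
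where $\psi$ is the digamma function. Table 1 can be checked from this series. In particular, $e_{1/2}(0.895)\approx0.997<1$, so that $\alpha^*(1)>P(\chi_1^2>1.79)>0.18$.

TABLE 1
*The threshold (2.2), to three decimals*

| $d$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $x_{d/2}$ | 0.890 | 1.371 | 1.862 | 2.356 |
| $\alpha^*(d)$ | 0.182 | 0.254 | 0.293 | 0.318 |

To illustrate Theorem 2, take $p=1$ and write $s=|v|/2\le1$. The uniform kernel gives $\mathcal K(v)=1-2s+s^3$ and $\rho=74/105$. The Epanechnikov kernel gives $\mathcal K(v)=\frac6{35}(6-70s^2+105s^3-56s^5+15s^7)$ and $\rho\approx0.81$. A nominal 5% test has limiting size about 2.5% in the first case and 3.4% in the second.

**5. Discussion.** Under normal errors, the ANOVA table for LPR yields a valid test at all conventional levels. This is because the eigenvalues of $H^*$ lie in $[0,1]$, and no closeness to a projection is needed.

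One question remains. The threshold in Theorem 3 is optimal for every real $a$, but matrices produce only shapes that are multiples of $1/2$. For fixed $p\ge1$, Theorem 1 therefore places the largest level valid for all designs with at least $p+1$ distinct points between $\alpha^*(p)$ and $\alpha^*(p+1)$. We expect the upper value to be correct, but have not proved it. Only the range $p<d<p+1$, at levels above $0.18$, is at issue.

## APPENDIX

Write $g_a$ and $\bar G_a$ for the density and upper tail of the $\operatorname{Gamma}(a)$ distribution, and $\Gamma_a$ for a variable with this law. Gamma variables appearing together are independent.

LEMMA A.1. *For $a,r,x,y>0$,*
$$\partial_a\bar G_a(x)=a^{-1}xg_a(x)e_a(x),\tag{A.1}$$
$$\frac{d}{dr}\bar G_r(ry)=y\,g_r(ry)\{e_r(ry)-1\}.\tag{A.2}$$
*The function $\alpha^*$ is continuous and increases strictly to $1/2$.*

PROOF. The Laplace transform of $\partial_a\bar G_a$ is $(1+s)^{-a}s^{-1}\log(1+s)$, and that of $e^{-y}\mathcal E(y)$ is $s^{-1}\log(1+s)$. Hence
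$$\partial_a\bar G_a(x)=\int_0^xg_a(x-y)e^{-y}\mathcal E(y)\,dy.$$
The substitution $v=(1-y/x)^a$ gives (A.1), and (A.2) follows.

As $a$ increases, $a(1-v^{1/a})$ increases strictly to $-\log v$. Thus $e_a(ay)$ is continuous and strictly decreasing in both $a$ and $y$. Its limit as $a\to\infty$ is strictly decreasing in $y$ and equals $E(1/\Gamma_2)=1$ at $y=1$. Consequently $y_a=x_a/a$ is continuous and decreases strictly to 1. By (A.2),
$$\alpha^*(2a)=\bar G_a(ay_a)=\max_{r>0}\bar G_r(ry_a),$$
which is therefore strictly increasing in $a$. It is at most $\bar G_a(a)$, and its limit is at least $\bar G_r(r)$ for every $r$. Since $\bar G_r(r)\to1/2$, the limit is $1/2$. □

Fix $t\in(0,1)$. For a finite measure $\nu$ on $[0,1]$, let $S_\nu$ be the infinitely divisible variable with characteristic function
$$\xi_\nu(s)=\exp\left[-\int\log\{1-is(x-t)\}\,\nu(dx)\right],$$
and put $T(\nu)=P(S_\nu>0)$. If $\nu=\sum s_i\delta_{\lambda_i}$, then $S_\nu$ has the law of $\sum(\lambda_i-t)G_i$, so that
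$$T(\nu)=P\left(\sum\lambda_iG_i\Big/\sum G_i>t\right).$$

The Lévy density of $S_\nu$ is $|y|^{-1}\int_{\{x:\,y(x-t)>0\}}e^{-y/(x-t)}\nu(dx)$. The integral is nonincreasing in $|y|$ on each half-line, so $S_\nu$ is self-decomposable. Every nondegenerate self-decomposable law has a unimodal density (Yamazato [16]; Sato [14], Theorems 27.13 and 53.1). Hence $S_\nu$ has a unimodal density $f_\nu$ unless $\nu$ is concentrated at $t$.

LEMMA A.2. *Suppose that $\nu$ charges both $[0,t)$ and $(t,1]$. For $x\ne t$ let*
$$k(x)=\int_0^\infty f_\nu\{-(x-t)u\}e^{-u}\,du,$$
*which is the density at zero of $S_\nu+(x-t)\Gamma_1$ with independent summands.*

(a) *The function $\phi(x)=\int_t^xk$ is finite. For every finite signed measure $\eta$ on $[0,1]$ with $\nu+\eta\ge0$, the right derivative of $T(\nu+\epsilon\eta)$ at $\epsilon=0$ is $\int\phi\,d\eta$.*

(b) *For some $x_0$, $k$ is strictly increasing to the left of $x_0$ and strictly decreasing to the right.*

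PROOF. (a) For $0\le\epsilon\le1/2$ we have $\nu+\epsilon\eta\ge\nu/2$. Hence $|\xi_{\nu+\epsilon\eta}(s)|\le C(1+|s|)^{-\gamma}$ for some $\gamma>0$, uniformly in $\epsilon$. We may therefore differentiate the inversion formula
$$T(\nu)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}\xi_\nu(s)\,\frac{ds}s$$
of Gil-Pelaez [7] under the integral sign. The derivative is $\int\phi_0\,d\eta$, where
$$\phi_0(x)=-\frac1\pi\int_0^\infty\operatorname{Im}\big[\xi_\nu(s)\log\{1-is(x-t)\}\big]\frac{ds}s.$$
This function is continuous and vanishes at $t$. For $x\ne t$, Fourier inversion gives
$$\phi_0'(x)=\frac1\pi\int_0^\infty\operatorname{Re}\frac{\xi_\nu(s)}{1-is(x-t)}\,ds=k(x).$$
Thus $\phi_0=\phi$.

(b) Put $g(v)=f_\nu(-v)$ and $\kappa(w)=k(t+w)=\int_0^\infty g(wu)e^{-u}du$. We first show that $\kappa$ is quasi-concave on $\mathbb R\setminus\{0\}$. This property is preserved under limits, so by truncation we may take $g$ bounded. By reflection we may suppose that $g$ has a mode $v_0\ge0$.

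On $w<0$, $\kappa$ is nondecreasing and at most $g(0-)$. If $v_0=0$, then $\kappa$ is nonincreasing on $w>0$, as required. If $v_0>0$, then $\kappa(0+)=g(0+)\ge g(0-)$, and integration by parts gives, for $w>0$,
$$w^2e^{v_0/w}\kappa'(w)=\int_{(0,\infty)}v\,e^{(v_0-v)/w}\,dg(v).$$
The right side is nonincreasing in $w$, because $dg\ge0$ below $v_0$ and $dg\le0$ above it. So $\kappa'$ can change sign only from positive to negative, which proves quasi-concavity.

Now return to the untruncated $g$. Since $S_\nu$ takes both signs, on each half-line $|w|\kappa(w)$ is the Laplace transform at $1/|w|$ of a nonzero finite measure. Thus $\kappa$ is positive, analytic and $O(1/|w|)$ there. It is therefore constant on no interval, and (b) follows. □

LEMMA A.3. *Let $0<a<c$ and $a/c<t<1$. Let $\mathcal M$ be the set of measures on $[0,1]$ with mass $c$ and $\int x\,\nu(dx)=a$. Then $T$ attains its maximum on $\mathcal M$, and every maximizer has the form*
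$$\nu_r=(c-r)\delta_0+r\delta_{a/r},\qquad a\le r<c.$$

PROOF. The set $\mathcal M$ is convex and weakly compact, and it does not contain $c\delta_t$. The law of $S_\nu$ depends continuously on $\nu\in\mathcal M$ and has no atoms, so $T$ is continuous. Let $\nu$ be a maximizer. It charges $(t,1]$ because $T(\nu)\ge T(\nu_a)>0$, and it charges $[0,t)$ because $a/c<t$.

By Lemma A.2(a), $\int\phi\,d\nu'\le\int\phi\,d\nu$ for all $\nu'\in\mathcal M$. Hence $c^{-1}\int\phi\,d\nu$ is the value at $a/c$ of the least concave majorant of $\phi$ on $[0,1]$. Let $\ell$ be a supporting line of the majorant at that point. Then $\phi-\ell\le0$ on $[0,1]$, with equality $\nu$-almost everywhere.

By Lemma A.2(b), there is $x_1\in[0,1]$ such that $\phi-\ell$ is strictly convex on $[0,x_1]$ and strictly concave on $[x_1,1]$. Being nonpositive, it has no zero in $(0,x_1)$ and at most one in $[x_1,1]$. So $\nu$ is carried by $0$ and one other point. □

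The next lemma, which is the main step, decides which $\nu_r$ is the maximizer.

LEMMA A.4. *Fix $a>0$. If $\alpha<\alpha^*(2a)$, then for every $c>a$,*
$$\frac d{dr}\,\frac{q_\alpha(r,c-r)}r\bigg|_{r=a}<0.\tag{A.3}$$
*If $\alpha>\alpha^*(2a)$, this derivative is positive for all sufficiently large $c$.*

PROOF. Write $c=a+b$ and $q_b=q_\alpha(a,b)$. Let $Q(a,b;t)$ and $\beta_b(t)$ be the upper tail and density of $\operatorname{Beta}(a,b)$. Define
$$\mathcal D=\partial_b-\partial_a-a^{-1}t\,\partial_t,\qquad\Delta_b(t)=\mathcal DQ(a,b;t),\qquad D(b)=\Delta_b(q_b).$$
By implicit differentiation, the derivative in (A.3) equals $-D(b)/\{a\beta_b(q_b)\}$. We find the sign of the continuous function $D$ by descending from $b=\infty$.

*Step 1: $D(\infty)=\lim_{b\to\infty}D(b)$ has the sign of $\alpha^*(2a)-\alpha$.* With $B=\Gamma_a/(\Gamma_a+\Gamma_b)$, differentiation of the beta density gives
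$$D(b)=a^{-1}q_b\beta_b(q_b)-\operatorname{Cov}\big(\log\Gamma_a-\log\Gamma_b,\ 1\{B>q_b\}\big).$$
Let $\bar G_a(x)=\alpha$. As $b\to\infty$, we have $bB\to\Gamma_a$ in probability, $bq_b\to x$, $q_b\beta_b(q_b)\to xg_a(x)$ and $\operatorname{Var}(\log\Gamma_b)\to0$. The covariance thus tends to $\operatorname{Cov}(\log\Gamma_a,1\{\Gamma_a>x\})=\partial_a\bar G_a(x)$. By (A.1),
$$D(\infty)=a^{-1}xg_a(x)\{1-e_a(x)\}.$$
This proves the claim, and with it the last assertion of the lemma.

*Step 2: if $D(b)\ge0$, then $\partial_b(1/q_b)\le1/a$.* Apply Lemma A.2 with $t=q_b$ and $\nu=b\delta_0+a\delta_1$, so that $T(\nu)=Q(a,b;t)$. It gives
$$\partial_aQ=\int_t^1k,\qquad\partial_bQ=-\int_0^tk.$$
Also, $k(1)$ is the density at zero of $(1-t)\Gamma_{a+1}-t\Gamma_b$, and direct integration gives $k(1)=t\beta_b(t)/a$. Therefore $D(b)=k(1)-\int_0^1k$.

By Lemma A.2(b), $k-k(1)$ can change sign on $[0,1]$ only from negative to positive. So the function $x\mapsto\int_0^x\{k-k(1)\}$ is largest at an endpoint of $[0,1]$. Its values there are $0$ and $-D(b)\le0$. Hence
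$$-\beta_b(t)\,\partial_bq_b=\int_0^tk\le tk(1)=t^2\beta_b(t)/a,$$
which is the claim.

*Step 3: if $1/q_{b+1}-1/q_b\le1/a$, then $D(b)>D(b+1)$.* Put $t_0=q_{b+1}$ and $t_1=q_b$. The standard recurrence for the incomplete beta function reads
$$Q(a,b;t)=(1-c^{-1}t\,\partial_t)\,Q(a,b+1;t).$$
It shows that $t_0<t_1$ and
$$\int_{t_0}^{t_1}\beta_{b+1}(t)\,dt=c^{-1}t_1\beta_{b+1}(t_1).\tag{A.4}$$
The operator $\mathcal D$ commutes with $t\partial_t$ and annihilates $c=a+b$. Thus $\Delta_b=\Delta_{b+1}-c^{-1}t\Delta_{b+1}'$. For the same reason, $t\Delta_{b+1}'=-\mathcal D(t\beta_{b+1})=t\beta_{b+1}\chi$, where
$$\chi(t)=\log\frac t{1-t}-\frac{bt}{a(1-t)}+C$$
and $C$ does not depend on $t$. Together with (A.4), these identities give
$$D(b)-D(b+1)=\int_{t_0}^{t_1}\{\chi(t)-\chi(t_1)\}\beta_{b+1}(t)\,dt.\tag{A.5}$$

Define the concave function $\Psi(t)=a\log(t/t_1)+b\log\{(1-t)/(1-t_1)\}$. Then $\beta_{b+1}(t)$ is proportional to $e^{\Psi(t)}/t$, and (A.4) says that $\int_{t_0}^{t_1}e^\Psi\,dt/t=1/c$. Moreover,
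$$\Psi'(t)=\frac{a-ct}{t(1-t)},\qquad\chi'(t)-\frac c{ab}\Psi'(t)=-\frac{(a-ct)^2}{abt(1-t)^2}.$$
Hence $\chi(t)-\chi(t_1)>c\Psi(t)/(ab)$ for $t<t_1$. By (A.5), it is enough to prove that
$$\int_{t_0}^{t_1}\Psi e^\Psi\,\frac{dt}t\ge0.\tag{A.6}$$

If $\Psi(t_0)\ge0$, then $\Psi\ge0$ on $[t_0,t_1]$ by concavity, and (A.6) holds. Suppose that $\Psi(t_0)<0$. Note that
$$\frac ab\cdot\frac{a-ct}t-\frac{a-ct}{1-t}=\frac{(a-ct)^2}{bt(1-t)}\ge0.$$
Using this and then the hypothesis of Step 3, we obtain
$$0<-\Psi(t_0)=\int_{t_0}^{t_1}\frac{a-ct}{1-t}\,\frac{dt}t\le\frac ab\int_{t_0}^{t_1}\Big(\frac at-c\Big)\frac{dt}t\le\frac ab\Big(1-c\log\frac{t_1}{t_0}\Big).$$
Since $ze^z\ge e^z-1$ for all real $z$, the integral in (A.6) is at least $1/c-\log(t_1/t_0)$, which is positive.

*Step 4: conclusion.* Let $\alpha<\alpha^*(2a)$. By Step 1, $D$ is positive for large arguments. If it is not positive everywhere, it has a largest zero $b$, and $D>0$ on $(b,\infty)$. Integrating Step 2 over $[b,b+1]$ verifies the hypothesis of Step 3. Then $0=D(b)>D(b+1)>0$, a contradiction. □

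PROOF OF THEOREM 3. Put $c=a+b$ and $t=q_\alpha(a,b)$. For $a\le r<c$,
$$T(\nu_r)=P\{\operatorname{Beta}(r,c-r)>rt/a\}.\tag{A.7}$$

(a) By Lemma A.1, $\alpha<\alpha^*(2r)$ for every $r>a$. By Lemma A.4, $q_\alpha(r,c-r)/r$ is therefore strictly decreasing on $[a,c)$. Its limit as $r\uparrow c$ is $1/c$, so $t>a/c$ and Lemma A.3 applies. For $r>a$ we have $rt/a>q_\alpha(r,c-r)$, and (A.7) gives $T(\nu_r)<\alpha=T(\nu_a)$. Thus $\nu_a=b\delta_0+a\delta_1$ is the unique maximizer of $T$ on $\mathcal M$. Since $\sum s_i\delta_{\lambda_i}\in\mathcal M$, the result follows.

(b) For large $b$ and $r$ slightly above $a$, Lemma A.4 gives $rt/a<q_\alpha(r,c-r)$. Then $T(\nu_r)>\alpha$ by (A.7). □

PROOF OF COROLLARY 1. Since $0\le H-P_0\le I-P_0$, the matrix $H-P_0$ vanishes on the range of $P_0$. On the orthogonal complement it has eigenvalues $\lambda_i\in[0,1]$, with $\sum\lambda_i=d$ and $\sum(1-\lambda_i)=d'$. Hence
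$$R^2=\frac{\mathbf y^T(H-P_0)\mathbf y}{\mathbf y^T(I-P_0)\mathbf y}$$
is distributed as the ratio in (3.1) with all $s_i=1/2$, $a=d/2$ and $b=d'/2$. The test statistic is $d'R^2/\{d(1-R^2)\}$, and it exceeds $F_\alpha(d,d')$ exactly when $R^2>q_\alpha(d/2,d'/2)$. Now apply Theorem 3(a). □

PROOF OF THEOREM 1. By (2.1), $L\le H^*\le I$. Part (a) is therefore Corollary 1 with $P_0=L$.

For part (b), put $a=j/2$ and $b=(n-1-j)/2$. By Step 1 above, $D(b)<0$ for all large $n$. Fix such an $n$, and take a design whose set of values is $\{0,1,\dots,j\}$. Let $P_1$ be the projection, of rank $j+1$, onto the vectors that are constant over tied design points. It commutes with $W_x$, and $\Pi_x\le P_1$. Thus
$$P_1-H^*=\int W_x^{1/2}(P_1-\Pi_x)W_x^{1/2}\,dx\ge0.$$
The integrand is nonzero exactly when at least $p+2$ distinct design values have positive weight. For $h>(p+1)/2$, this happens on a set of $x$ of positive measure, and the measure tends to zero as $h\downarrow(p+1)/2$. Since $K$ is integrable, $\epsilon=\operatorname{tr}(P_1-H^*)=j-d$ is positive and tends to zero.

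The matrix $H^*-L$ has eigenvalues $1-\epsilon_1,\dots,1-\epsilon_j$, with $\epsilon_l\ge0$ and $\sum\epsilon_l=\epsilon$, and its other eigenvalues vanish. So $R^2$ has the law of $B(1-\sum\epsilon_lV_l)$, where $B\sim\operatorname{Beta}(a,b)$ is independent of a Dirichlet vector $V$ with $EV_l=1/j$. The critical value for $R^2$ is $t_\epsilon=q_\alpha(a-\epsilon/2,b+\epsilon/2)$. By Taylor expansion at $(a,b;q_b)$, the size is
$$E\,Q\Big(a,b;\frac{t_\epsilon}{1-\sum\epsilon_lV_l}\Big)=\alpha+\frac\epsilon2(\partial_a-\partial_b)Q-\frac\epsilon jq_b\beta_b(q_b)+O(\epsilon^2)=\alpha-\frac\epsilon2D(b)+O(\epsilon^2).$$
This exceeds $\alpha$ for small $\epsilon$. □

PROOF OF THEOREM 2. (a) Let $\|\cdot\|$ be the Frobenius norm, and $\Omega_h$ the set of points of $\Omega$ at distance at least $h$ from its ends. For $x\in\Omega_h$, let $U_x$ be the $n\times(p+1)$ matrix with entries
$$\{K_h(X_i-x)/(nf(x))\}^{1/2}\,\pi_j\{(X_i-x)/h\},$$
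and put $U_x=0$ otherwise. Uniformly on $\Omega_h$, $U_x^TU_x$ has mean $I+o(1)$ and entries of variance $O\{(nh)^{-1}\}$. Since $\Pi_x$ projects onto the range of $U_x$ there, $\|\Pi_x-U_xU_x^T\|\le\|I-U_x^TU_x\|$. Outside $\Omega_h$, we have $\|\Pi_x\|^2\le p+1$, and $\Pi_x$ vanishes except on a set of length at most $4h$. Hence the matrices $R_x=W_x^{1/2}(\Pi_x-U_xU_x^T)W_x^{1/2}$ satisfy
$$E\int\|R_x\|^2dx=o(h^{-2}).$$
They have rank at most $p+1$, and $R_xR_{x'}=0$ when $|x-x'|>2h$. For $\tilde H=H^*-\int R_x\,dx$ it follows that
$$\operatorname{tr}(H^*-\tilde H)=o_P(h^{-1}),\qquad\|H^*-\tilde H\|^2\le4h\int\|R_x\|^2dx=o_P(h^{-1}).\tag{A.8}$$

The entry $\tilde H_{il}$ depends only on $(X_i,X_l)$, and $|\tilde H_{il}|\le C(nh)^{-1}1\{|X_i-X_l|\le2h\}$. Uniformly for $X_i\in\Omega_{2h}$,
$$nh\tilde H_{il}=\mathcal K\{(X_l-X_i)/h\}/f(X_i)+o(1).$$
Thus $h\operatorname{tr}\tilde H\to|\Omega|\mathcal K(0)$ in probability, and $h\sum_i\tilde H_{ii}^2=O\{(nh)^{-1}\}$. The $U$-statistic $h\sum_{i\ne l}\tilde H_{il}^2$ has mean tending to $|\Omega|\int\mathcal K^2$ and variance $O(n^{-1}+n^{-2}h^{-1})$. With (A.8), this proves both limits, and also that $\sum_iH_{ii}^{*2}=o_P(h^{-1})$.

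The Fourier transform of $\mathcal K$ is $\hat{\mathcal K}(\omega)=\sum_j|\int K(u)\pi_j(u)e^{i\omega u}du|^2$, which lies in $[0,1]$ by Bessel's inequality. It is continuous, equals 1 at zero and vanishes at infinity. By Plancherel's theorem, $\rho=\int\hat{\mathcal K}^2/\int\hat{\mathcal K}\in(0,1)$.

(b) We use the following case of Theorem 5.2 of de Jong [5]. Let $\boldsymbol\varepsilon$ have i.i.d. coordinates from a fixed law as in (A3), and let $A_n$ be symmetric with zero diagonal and operator norm $o(\|A_n\|)$. Then $\boldsymbol\varepsilon^TA_n\boldsymbol\varepsilon/(\sqrt2\|A_n\|)\to N(0,1)$.

Condition on the design, and let $A_n$ be the off-diagonal part of $H^*$. Its operator norm is at most 1 by (2.1). By the proof of (a), $d\to\infty$ and $\|A_n\|^2/d\to\rho$ in probability. The term $\sum_iH_{ii}^*(\varepsilon_i^2-1)$ has conditional variance $o_P(d)$, and $\boldsymbol\varepsilon^TL\boldsymbol\varepsilon=O_P(1)$. Hence
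$$\{\boldsymbol\varepsilon^T(H^*-L)\boldsymbol\varepsilon-d\}/\sqrt{2d}\to N(0,\rho).$$
Also $d=o_P(n)$, and $\boldsymbol\varepsilon^T(I-H^*)\boldsymbol\varepsilon/(n-1-d)=1+O_P(n^{-1/2})$. This gives the limit law of $F$. Finally, the central limit theorem for chi-squared variables gives $(d/2)^{1/2}\{F_\alpha(d,n-1-d)-1\}\to z_\alpha$ in probability, and the limiting size follows. □
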